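\documentclass[10pt,journal,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\def\eps{\varepsilon}
\def\bR{{\mathbb R}}
\def\bE{{\mathbb E}}
\def\cM{{\mathcal M}}
\def\cE{{\mathcal E}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{Staircase Mechanisms Beyond One Norm: Optimal Noise for Differential Privacy with Mismatched Sensitivity and Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Melbourne, Diaz, and Asoodeh proved that a staircase mechanism is the best additive $\eps$-differentially private mechanism when the cost is monotone in the norm that measures sensitivity. They asked what happens when the two geometries differ. We study this question in every dimension $n$ and for every $\eps$. For a general cost, a staircase whose steps need not be norm balls is exactly optimal among all mechanisms, additive or not. When error is measured in a second norm, a staircase grown from one convex body is optimal up to universal constants, and an isoperimetric profile determines the optimal error. For $\eps\le1$ this error is of order $h/\eps$, where $h$ is the Cheeger constant of the error ball relative to the sensitivity ball. For mean squared error, the best previous approximation factor known to us was $O(\log^2n)$. Finally, under $\ell_1$ or $\ell_\infty$ sensitivity, the classical staircase exactly minimizes mean squared error in every dimension when $\eps\le1/25$. For $n\ge2$ it fails to do so when $\eps$ is large.
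\end{abstract}

\section{Introduction}
Differential privacy (DP)~\cite{DMNS} limits how much the output of a randomized algorithm can reveal about one record. A mechanism $M$ is $\eps$-DP if
\[
\Pr(M(D)\in E)\le e^\eps\Pr(M(D')\in E)
\]
for all events $E$ and all neighboring datasets $D\sim D'$. Let $q$ be an $\bR^n$-valued query with $\|q(D)-q(D')\|_K\le1$ for $D\sim D'$, where $\|\cdot\|_K$ is a norm with open unit ball $K$. The usual way to release $q$ is the \emph{additive} mechanism $q(D)+X$, with noise $X$ independent of the data. Given a cost $\Phi$, the design problem is to minimize $\bE[\Phi(X)]$ subject to privacy.

Geng and Viswanath~\cite{GV} solved the scalar problem with the staircase density
\begin{equation}\label{eq:normstair}
f_\gamma\propto\sum_{k\ge0}e^{-\eps k}\,\one_{(k+\gamma)K},\qquad \gamma\in(0,1].
\end{equation}
Geng, Kairouz, Oh, and Viswanath~\cite{GKOV} treated the $\ell_1$ norm in the plane. Kulesza, Suresh, and Wang~\cite{KSW} treated the cost $\|x\|_K$ for every norm and dimension. Most recently, Melbourne, Diaz, and Asoodeh~\cite{MDA} showed that some $f_\gamma$ is the best additive noise for every nondecreasing function of $\|x\|_K$.

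In all these results one norm measures both sensitivity and error. This excludes, for example, mean squared error under $\ell_1$ or $\ell_\infty$ sensitivity. The mismatched problem is posed in~\cite{MDA}, with the $\ell_\infty$ case as its example. We prove the following.

\begin{theorem}[Informal]\label{thm:informal}
Fix $n$, $\eps$, and the sensitivity norm.
\begin{enumerate}[label=(\roman*)]
\item For every sufficiently regular cost, some density proportional to $\sum_ke^{-\eps k}\one_{A_k}$, with $A_k+K\subseteq A_{k+1}$, is exactly optimal among all $\eps$-DP mechanisms, additive or not.
\item Suppose the cost is monotone in an arbitrary second norm, with unit ball $B$. Then steps $A_k=A+kK$, for one convex body $A$, are optimal up to universal constants. The least values of $|E+K|/|E|$ over subsets $E$ of the dilates of $B$ determine the optimal mean error within a factor $28$.
\item For mean squared error under $\ell_1$ or $\ell_\infty$ sensitivity, some $f_\gamma$ is exactly optimal whenever $\eps\le1/25$.
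\end{enumerate}
\end{theorem}

Part (i) yields the theorem of~\cite{MDA} and removes its restriction to additive mechanisms (Corollary~\ref{cor:aligned}). The two most natural strengthenings are false: (ii) does not hold with exact optimality, and (iii) does not hold for all $\eps$ (Proposition~\ref{prop:negative}).

Rearrangement, the tool of~\cite{MDA}, replaces level sets by dilates of $K$, and this can increase a mismatched cost. We use isoperimetry \emph{inside the error ball} instead. Accurate private noise must have a level set that, cut down to a small dilate of $B$, grows slowly when $K$ is added to it. We show that the slowest-growing set can be taken convex (Theorem~\ref{thm:convex}). The Brunn--Minkowski inequality then controls all further growth, so this set can serve as the first step of a staircase.

\subsection{More Related Work}
For an arbitrary sensitivity body, Hardt and Talwar~\cite{HT} approximated the least mean squared error within a factor $O(\log^3n)$, assuming the slicing conjecture. Bhaskara, Dadush, Krishnaswamy, and Talwar~\cite{BDKT} obtained $O(\log^2n)$ unconditionally. We obtain a constant, for every error norm, but we make no claim of efficiency. Koufogiannis, Han, and Pappas~\cite{KHP} showed that Laplace noise minimizes mean squared error under the stronger $\ell_1$-Lipschitz form of privacy.

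Several of our ideas have precedents. Multivariate step densities grown from an initial set appear in~\cite{SD}, under a different notion of optimality. Densities with values in a geometric progression are the extremal objects of local DP~\cite{KOV}. Averaging over inputs to obtain data-independent noise is a Hunt--Stein argument, and versions of it appear in~\cite{BDKT,GV}.

The infimum of $|E+K|/|E|$ is a continuous form of Pl\"unnecke's magnification ratio~\cite{TV}. For its infinitesimal version, the anisotropic Cheeger problem, convex minimizers are known to exist~\cite{CCMN}. Our convexity proof uses the nonlinear power method~\cite{Boyd}. It also uses the idea of Fathi, Gozlan, and Prod'homme~\cite{FGP} that the Pr\'ekopa and H\"older inequalities carry log-concavity through such iterations. The proof of (iii) begins with a quantitative form of Harris's inequality~\cite{Harris}.

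\subsection{Paper Organization}
Section~\ref{sec:prelim} sets up the problem, and Section~\ref{sec:iso} relates privacy to isoperimetry. Section~\ref{sec:opt} contains the optimality theorems. Section~\ref{sec:examples} covers sampling and examples, and Section~\ref{sec:discussion} lists what remains open. The longer proofs are in the appendices.

\subsection{Notation}
We write $b=e^{-\eps}$, $|E|$ for Lebesgue measure, $\overline E$ for closure, and $E+F$ for the Minkowski sum. A \emph{convex body} is a compact convex set with nonempty interior, and \emph{symmetric} means symmetric about the origin. The error norm $\|\cdot\|_B$ has closed unit ball $B$. The sensitivity in that norm is
\[
\Delta=\sup_{u\in K}\|u\|_B .
\]

\section{Basic Definitions and Preliminaries}\label{sec:prelim}
\subsection{Differential Privacy}
Let $\cM$ be the set of Borel probability measures $\mu$ with $\mu(E)\le e^\eps\mu(E+u)$ for all Borel $E$ and all $u\in\overline K$. These are the noise laws that give $\eps$-DP for every query of sensitivity at most one. Equivalently,
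\begin{equation}\label{eq:weak}
\int\psi(x+u)\,d\mu(x)\le e^\eps\int\psi\,d\mu
\end{equation}
for all $u\in\overline K$ and all continuous, compactly supported $\psi\ge0$. By continuity, it suffices to check \eqref{eq:weak} for $u$ in a dense subset of $K$.

Averaging over $u\in K$ gives $\mu(E)\le e^\eps|E|/|K|$. Hence, as in~\cite{MDA}, the function $f(x)=\limsup_{j\to\infty}\mu(x+K/j)/|K/j|$ is a bounded Borel density of $\mu$ satisfying
\begin{equation}\label{eq:point}
f(x+v)\ge b^{\lceil\|v\|_K\rceil}f(x)\qquad\text{for all }x,v\in\bR^n.
\end{equation}
We always use this version of the density. Put
\[
\OPT(\Phi)=\inf_{\mu\in\cM}\int\Phi\,d\mu .
\]

\begin{assumption}\label{as:cost}
The cost $\Phi:\bR^n\to[0,\infty]$ is Borel, is lower semicontinuous at almost every point, and tends to $\sup\Phi$ at infinity.
\end{assumption}
This covers every nondecreasing nonnegative function of any norm, and every continuous cost that tends to infinity.

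\subsection{Staircase Mechanisms}
\begin{definition}
Let $A_0,A_1,\dots$ be Borel sets with $|A_0|>0$, $A_k+K\subseteq A_{k+1}$, and $\sum_kb^k|A_k|<\infty$. The \emph{staircase} with \emph{steps} $A_k$ is the law with density proportional to $\sum_kb^k\one_{A_k}$. It has \emph{seed} $A$ if $A_k=A+kK$. The laws \eqref{eq:normstair} are the \emph{norm staircases}.
\end{definition}
The density of a staircase is a constant multiple of $b^k$ on $A_k\setminus A_{k-1}$. Every staircase therefore belongs to $\cM$.

\begin{lemma}\label{lem:mix}
Every $\mu\in\cM$ is a mixture of staircases whose steps are super-level sets of its density.
\end{lemma}
\begin{proof}
The substitution $z=b^{k+\theta}$ in $f=\int_0^\infty\one_{\{f>z\}}\,dz$ gives
\begin{equation}\label{eq:layer}
f=\eps\int_0^1\sum_{k\in\mathbb Z}b^{k+\theta}\,\one_{\{f>b^{k+\theta}\}}\,d\theta .
\end{equation}
By \eqref{eq:point}, $\{f>b^{k+\theta}\}+K\subseteq\{f>b^{k+1+\theta}\}$. These sets are empty for very negative $k$, and each sum is at most $f/(1-b)$. After discarding null sets and reindexing, each sum is a positive multiple of a staircase density.
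\end{proof}

\subsection{The Isoperimetric Profile}
We use the following standard facts~\cite{Schneider,Prekopa}. The Brunn--Minkowski inequality gives $|E+K|^{1/n}\ge|E|^{1/n}+|K|^{1/n}$ for nonempty Borel $E$. For a convex body $A$, the function
\[
v_A(s)=|A+sK|/|A|,\qquad s\ge0,
\]
is a polynomial with nonnegative coefficients. It is therefore convex, and $\log v_A$ is concave by Brunn--Minkowski. The anisotropic perimeter $P_K(A)=|A|v_A'(0)$ is increasing in $A$. It equals $\int_{\partial A}\sup_{u\in K}\langle u,\nu\rangle$, where $\nu$ is the outer normal. Pr\'ekopa's theorem states that marginals of log-concave functions are log-concave.

\begin{definition}
The \emph{profile} and the \emph{Cheeger constant} of $B$ relative to $K$ are
\[
I(t)=\inf_{\substack{E\subseteq tB\text{ Borel}\\|E|>0}}\log\frac{|E+K|}{|E|},
\qquad
h=\inf_{\substack{A\subseteq B\\\text{convex body}}}\frac{P_K(A)}{|A|}.
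\]
\end{definition}
By scaling, $|E+sK|\ge e^{I(t/s)}|E|$ for all Borel $E\subseteq tB$ and all $s>0$.

\section{From Isoperimetry to Differential Privacy}\label{sec:iso}
We first show that the profile is attained on convex sets. For a function $G\ge0$ on a set $S$, write $(G\star\kappa)(y)=\sup_{x\in S}G(x)\kappa(y-x)$.

\begin{lemma}\label{lem:lc}
Let $S$ be a convex body. Let $w:S\to[0,\infty)$ be bounded, log-concave, and positive in the interior of $S$. Let $\kappa=e^{-V}$ be integrable, with $V:\bR^n\to\bR$ convex and Lipschitz. Then there is a positive, continuous, log-concave $F$ on $S$ such that
\[
\frac{\int_SwF}{\int_{\bR^n}F\star\kappa}\ge\frac{\int_SwG}{\int_{\bR^n}G\star\kappa}
\]
for every bounded Borel $G\ge0$ on $S$ that is not identically zero. If $S$ is symmetric and $w,\kappa$ are even, then $F$ can be chosen even.
\end{lemma}
The proof is in Appendix~\ref{app:lc}.

\begin{theorem}\label{thm:convex}
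For every $t>0$, the infimum $I(t)$ is attained by a symmetric convex body $C_t\subseteq tB$.
\end{theorem}
\begin{proof}
Let $\rho$ be the infimum of $v_A(1)$ over symmetric convex bodies $A\subseteq tB$. Volumes stay bounded below along a minimizing sequence, because $|A+K|\ge|K|$. So $\rho$ is attained, by Blaschke's selection theorem.

Fix $r\in(0,1)$ and $L>0$. Apply Lemma~\ref{lem:lc} with $S=tB$, $w=1$, and $\kappa_L(y)=\exp(-L(\|y\|_K-r)_+)$. The closure $A$ of any nonempty set $\{F>z\}$ is a symmetric convex body, and $|A+rK|\ge|r(A+K)|\ge r^n\rho|A|$. Since $\kappa_L\ge\one_{rK}$,
\[
\int F\star\kappa_L\ge\int_0^\infty|\{F>z\}+rK|\,dz\ge r^n\rho\int_S F .
\]
Thus $\int\one_E\star\kappa_L\ge r^n\rho|E|$ for every nonempty Borel $E\subseteq tB$. As $L\to\infty$, the integrand decreases to the indicator of $\overline{E+rK}$, a subset of $E+K$. Letting $r\to1$ gives $|E+K|\ge\rho|E|$.
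\end{proof}

\begin{proposition}\label{prop:profile}
We have $\Delta\le h\le n\Delta$ and, for all $t>0$,
\begin{equation}\label{eq:Ih}
\frac h\Delta\log\Big(1+\frac\Delta t\Big)\le I(t)\le\frac ht .
\end{equation}
\end{proposition}
\begin{proof}
Taking $A=B$ gives $h\le n\Delta$. Choose $u\in\overline K$ with $\|u\|_B=\Delta$. A chord of $A\subseteq B$ parallel to $u$ has length at most $2\|u\|_2/\Delta$, and adding $s[-u,u]$ lengthens it by $2s\|u\|_2$. Hence $v_A(s)\ge1+s\Delta$, so $h\ge\Delta$.

The infimum of $v_A'(0)$ over convex bodies $A\subseteq tB$ is $h/t$, and $\log v_A(1)\le v_A'(0)$. This gives the upper bound in \eqref{eq:Ih}. For the lower bound, $C_t+s\overline K$ is a convex body in $(t+s\Delta)B$. Therefore $(\log v_{C_t})'(s)\ge h/(t+s\Delta)$, and we integrate over $s\in[0,1]$.
\end{proof}

The next two lemmas show that the profile controls the error from both sides.

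\begin{lemma}\label{lem:upper}
Suppose $r=e^{I(t)-\eps}<1$, and let $Y$ be the staircase with seed $C_t$. Then $\|Y\|_B\le t+\Delta N$ for an integer variable $N\ge0$ with $\Pr(N\ge k)\le r^k$.
\end{lemma}
\begin{proof}
We may draw $Y$ uniformly from $C_t+NK$, where $\Pr(N=k)\propto b^kv_{C_t}(k)$. By log-concavity of $v_{C_t}$, we have $\Pr(N=k+1)\le r\Pr(N=k)$. Summing gives $\Pr(N\ge k+1)\le r\Pr(N\ge k)$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $X\sim\mu\in\cM$ and $T(s)=\Pr(\|X\|_B>s)$. For $t>0$ and integers $j\ge1$:
\begin{enumerate}[label=(\alph*)]
\item $\Pr(\|X\|_B\le t)\le e^{j\eps-I(t/j)}$;
\item $T(j\Delta)\ge b^j$;
\item $T(\Delta/2)\ge b\,e^{I(2t)}\Pr(\|X\|_B\le t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g_s(y)=\sup\{f(x):x\in tB,\ y-x\in sK\}$, with $\sup\emptyset=0$. Then $\{g_s>z\}=(\{f>z\}\cap tB)+sK$. Integrating over $z$ gives
\[
\int g_s\ge e^{I(t/s)}\Pr(\|X\|_B\le t).
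\]
Since $f\ge b^jg_j$, part (a) follows.

Choose $u\in\overline K$ with $\|u\|_B=\Delta$, and a linear functional $\xi$ with $|\xi|\le\|\cdot\|_B$ and $\xi(u)=\Delta$. For $a>0$, let $\tau_a(x)=x+a\operatorname{sign}(\xi(x))u$. Off the null set $\{\xi=0\}$, this map is injective, preserves measure, and takes values outside $a\Delta B$. Thus $T(a\Delta)\ge\int f\circ\tau_a$. By \eqref{eq:point}, $f\circ\tau_j\ge b^jf$ and $f\circ\tau_{1/2}\ge b\,g_{1/2}$. These give (b) and (c).
\end{proof}

\section{Optimality of Staircase Mechanisms}\label{sec:opt}
\subsection{General Costs and General Mechanisms}
Non-additive mechanisms must be compared on a specific query. For the \emph{sum query}, a dataset is a finite multiset of points of $K$, neighbors differ by adding or removing one point, and $q(D)$ is the sum of the points. This query has sensitivity one.

\begin{theorem}\label{thm:general}
Let $\Phi$ satisfy Assumption~\ref{as:cost}. Then $\OPT(\Phi)$ is attained by a staircase. Moreover, every $\eps$-DP mechanism $M$ for the sum query satisfies
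\[
\sup_D\bE\big[\Phi(M(D)-q(D))\big]\ge\OPT(\Phi).
\]
\end{theorem}
\begin{proof}
We begin with a compactness claim. Suppose probability measures $\nu_j$ satisfy $\limsup_j\int\Phi\,d\nu_j\le c$. Suppose also that they satisfy \eqref{eq:weak} up to an error $o(1)$, for each $\psi$ and each $u$ in a dense subset of $K$. We claim that some $\mu\in\cM$ has cost at most $c$.

This is trivial if $c\ge\sup\Phi$, so assume $c<\sup\Phi$. Let $\Phi_*\le\Phi$ be the lower semicontinuous envelope of $\Phi$. It equals $\Phi$ almost everywhere. Setting $\Phi_*(\infty)=\sup\Phi$ makes it lower semicontinuous on the one-point compactification of $\bR^n$. Take a weak subsequential limit of $\nu_j$ there, and let $\nu$ be its restriction to $\bR^n$, of mass $\alpha$. Then
\[
\int\Phi_*\,d\nu+(1-\alpha)\sup\Phi\le c .
\]
Hence $\alpha>0$, and $\mu=\nu/\alpha$ satisfies $\int\Phi_*\,d\mu\le c$. Inequality \eqref{eq:weak} passes to the limit, so $\mu\in\cM$. In particular $\mu$ has a density, so $\int\Phi\,d\mu\le c$. This proves the claim.

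Applied to a minimizing sequence, the claim gives an optimal $\mu$. By Lemma~\ref{lem:mix}, some staircase costs no more than $\mu$.

Now let $M$ have worst-case cost $c$, and let $u_1,u_2,\dots$ be dense in $K$. For $z\in\{1,\dots,j\}^j$, let $D_z$ consist of $z_i$ copies of $u_i$ for each $i\le j$. Let $\mu_z$ be the law of $M(D_z)-q(D_z)$. Privacy gives
\[
\int\psi(x+u_i)\,d\mu_{z+e_i}\le e^\eps\int\psi\,d\mu_z .
\]
So the average $\nu_j$ of the $\mu_z$ satisfies \eqref{eq:weak} for $u=u_i$, $i\le j$, with error at most $\|\psi\|_\infty/j$. It has cost at most $c$, and the claim gives $\OPT(\Phi)\le c$.
\end{proof}

The same argument covers the linear queries $x\mapsto Lx$ on real histograms studied in~\cite{HT}. There $\overline K$ is the image of the $\ell_1$ ball, and one uses $D_z=\sum_iz_iy_i$ with $Ly_i=u_i$ and $\|y_i\|_1\le1$.

\begin{corollary}\label{cor:aligned}
If $\Phi=\varphi(\|\cdot\|_K)$ with $\varphi\ge0$ nondecreasing, then a norm staircase attains $\OPT(\Phi)$. It is therefore minimax optimal for the sum query among all $\eps$-DP mechanisms.
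\end{corollary}
The first assertion is the main theorem of~\cite{MDA}. Appendix~\ref{app:aligned} derives it from Theorem~\ref{thm:general}.

\subsection{Two Arbitrary Norms}
For a cost that is monotone in $\|\cdot\|_B$, the sequence of steps can be replaced by a single convex seed at the price of a universal constant.

\begin{theorem}\label{thm:seed}
Let $X\sim\mu\in\cM$, and let $m$ be the median of $\|X\|_B$. There is a staircase $Y$, whose seed is a dilate of some $C_t$, such that
\begin{equation}\label{eq:dom}
\Pr(\|Y\|_B>32s)\le\Pr(\|X\|_B>s)\qquad\text{for all }s\ge m .
\end{equation}
Consequently, for every nondecreasing $\varphi\ge0$, some such staircase satisfies
\[
\bE\big[\varphi(\|Y\|_B/32)\big]\le2\OPT(\varphi(\|\cdot\|_B)).
\]
\end{theorem}
\begin{proof}
With $T$ as in Lemma~\ref{lem:lower}, we have $T(m)=1/2$. Let $j=\lceil(\log2)/\eps\rceil$. Since $b^{j-1}>1/2$, Lemma~\ref{lem:lower}(b) gives $m>(j-1)\Delta$. In each of two cases we construct $Y$ with
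\begin{equation}\label{eq:tail}
\Pr(\|Y\|_B>28m+i\Delta)\le b^{i/2},\qquad i=0,1,\dots
\end{equation}

\emph{Case 1: $m\ge\Delta/2$.} Here $j\Delta\le2m$. Use \eqref{eq:Ih}, the bound $\log(1+x)\ge x/2$ on $[0,2]$, and Lemma~\ref{lem:lower}(a) to get
\[
\frac{jh}{2m}\le I(m/j)\le j\eps+\log2\le2j\eps .
\]
Therefore
\begin{equation}\label{eq:case1}
h\le4\eps m,\qquad I(8m)\le\eps/2 .
\end{equation}
By Lemma~\ref{lem:upper}, the seed $C_{8m}$ gives \eqref{eq:tail}.

\emph{Case 2: $m<\Delta/2$.} Here $j=1$, so $b\le1/2$. Put $\beta=T(\Delta/2)\le1/2$ and $v=v_{C_{2m}}$. Lemma~\ref{lem:lower}(c) gives
\begin{equation}\label{eq:case2}
b\,v(1)\le2\beta\le1 .
\end{equation}
Take the seed $A=14C_{2m}\subseteq28mB$. For $k\ge1$, convexity and log-concavity of $v$ give
\[
v_A(k)-1=v(k/14)-1\le\tfrac17v(k/2)\le\tfrac17v(1)^{\max\{1,k/2\}}\le\tfrac17v(1)\,b^{-(k-1)/2}.
\]
The density of $Y$ on $A_k\setminus A_{k-1}$ is at most $b^k/|A|$. Hence
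\[
\Pr(Y\notin A+iK)\le\sum_{k>i}b^k(v_A(k)-1)\le\frac{2\beta\,b^{i/2}}{7(1-\sqrt b)}\le\beta\,b^{i/2}.
\]
This proves \eqref{eq:tail}, and also $\Pr(\|Y\|_B>28m)\le\beta$.

Now let $s\ge m$. If $s<\Delta/2$, we are in Case 2 and $\Pr(\|Y\|_B>32s)\le\beta\le T(s)$. Otherwise $\ell=\lceil s/\Delta\rceil\le2s/\Delta$. Then \eqref{eq:tail} with $i=2\ell$ and Lemma~\ref{lem:lower}(b) give
\[
\Pr(\|Y\|_B>32s)\le b^\ell\le T(\ell\Delta)\le T(s).
\]
This proves \eqref{eq:dom}. It says that $\max\{\|X\|_B,m\}$ stochastically dominates $\|Y\|_B/32$. Since $\bE[\varphi(\max\{\|X\|_B,m\})]\le2\bE[\varphi(\|X\|_B)]$, the last assertion follows by taking $X$ optimal.
\end{proof}

For $\varphi(r)=r^2$, the approximation factor is at most $2048$ for all $n$, $\eps$, $K$, and $B$. We can also identify the optimal value. Let $\cE=\OPT(\|\cdot\|_B)$, which by Theorem~\ref{thm:general} is the minimax mean error over all mechanisms. Define
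\[
W=\inf_{t:\,I(t)<\eps}\Big(t+\frac\Delta{e^{\eps-I(t)}-1}\Big).
\]

\begin{theorem}\label{thm:value}
For every $\eps>0$:
\begin{enumerate}[label=(\roman*)]
\item $1-e^{I(t)-\eps}\le\max_{\mu\in\cM}\mu(tB)\le e^{\eps-I(t)}$ for all $t>0$;
\item $W/28\le\cE\le W$;
\item $|\cE-h/\eps|\le\Delta+3\sqrt{h\Delta}/\eps$;
\item if $\eps\le h/\Delta$, and in particular if $\eps\le1$, then $h/(13\eps)\le\cE\le4h/\eps$.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:value}. By (i), the privacy budget needed for median error $t$ is within $\log2$ of $I(t)$. The ratio $h/\Delta\in[1,n]$ acts as an effective dimension. By (iii), $\cE=(1+o(1))h/\eps$ whenever this ratio is large compared with $1+\eps$.

\subsection{Convex Costs and Mean Squared Error}
At high privacy, convex steps lose almost nothing, even if the cost is not a function of a norm.

\begin{theorem}\label{thm:convexcost}
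Let $\Phi:\bR^n\to[0,\infty)$ be convex and tend to infinity. Among densities with $|\log f(x)-\log f(y)|\le\eps\|x-y\|_K$, a log-concave one has the least cost. Some staircase with convex steps has cost at most $e^\eps\OPT(\Phi)$.
\end{theorem}
The proof is in Appendix~\ref{app:lc}. In two basic mismatched problems, the second being the example of~\cite{MDA}, we find an exact optimizer.

\begin{theorem}\label{thm:mse}
Let $K$ be the $\ell_1$ or $\ell_\infty$ unit ball of $\bR^n$, and let $\eps\le1/25$. Then a norm staircase attains $\OPT(\|\cdot\|_2^2)$.
\end{theorem}

\begin{proposition}\label{prop:negative}
\begin{enumerate}[label=(\roman*)]
\item If $K$ is not a Euclidean ball, then for all large $\eps$ no norm staircase attains $\OPT(\|\cdot\|_2^2)$.
\item Let $K$ be the unit disc of $\bR^2$ and $\Phi(x)=x_1^2/L+x_2^2$. For each $\eps$ and all large $L$, no staircase with a convex seed attains $\OPT(\Phi)$.
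\end{enumerate}
\end{proposition}
These are proved in Appendices~\ref{app:mse} and~\ref{app:negative}.

\section{Sampling and Illustrations}\label{sec:examples}
To sample the staircase with convex seed $A$, draw $N$ with $\Pr(N=k)\propto b^kv_A(k)$, and then draw a uniform point of $A+NK$. For $A=\gamma\overline K$, this is the sampler of~\cite{KSW}.

Lower bounds on $h$ come from the divergence theorem. If $z:B\to\overline K$ is $C^1$ and $\operatorname{div}z\ge c$, then $c|A|\le P_K(A)$ for every convex body $A\subseteq B$, so $h\ge c$. In both examples below, $B$ is the Euclidean ball.

\subsection{The Cube}
Let $K=(-1,1)^n$, so $\Delta=\sqrt n$. Put $a=\sqrt{3/n}$ and $z_i(x)=\frac3{2a}\int_0^{x_i}(1-y^2/a^2)_+\,dy$. Then $|z_i|\le1$ and $\operatorname{div}z\ge\frac3{2a}(n-a^{-2})=n^{3/2}/\sqrt3$ on $B$. For $\eps=o(n)$, Theorem~\ref{thm:value}(iii) therefore bounds the mean squared error below by $(1-o(1))n^3/(3\eps^2)$.

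The density proportional to $e^{-\eps\|x\|_\infty}$ has mean squared error $n(n+1)(n+2)/(3\eps^2)$, and by \eqref{eq:layer} it is a mixture of norm staircases. So the best norm staircase is asymptotically optimal throughout $\eps=o(n)$. Calibrating to the enclosing Euclidean ball, for which $h=n^{3/2}$, costs asymptotically three times as much.

\subsection{Ellipsoids}
Let $K$ have semi-axes $a_i$, and put $\sigma=\sum_ia_i$. The field $z_i=a_ix_i$ gives $h\ge\sigma$. Let $A$ be the ellipsoid with semi-axes $c_i=\sqrt{na_i/(3\sigma)}$. Then $P_K(A)/|A|\le(n\sum_ia_i^2/c_i^2)^{1/2}=\sqrt3\,\sigma$, and Markov's inequality gives $|A\cap B|\ge\frac23|A|$. Testing with $A\cap B$ yields
\[
\sigma\le h\le2.6\,\sigma .
\]
For $a_i=1/i$ and $\eps\le1$, the optimal mean error is thus of order $(\log n)/\eps$. Norm staircases have error of order $\sqrt n/\eps$, and calibration to the enclosing ball has error of order $n/\eps$.

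\section{Discussion and Limitations}\label{sec:discussion}
Staircases remain exactly optimal for mismatched costs once their steps may change shape. For two norms, one convex seed suffices up to a constant, and the profile $I$ determines the error.

Several questions remain. Theorem~\ref{thm:general} does not give the steps in closed form. We have no polynomial-time algorithm for $C_t$ or $h$. The constants $32$ and $1/25$ have not been optimized, and we do not know the exact range of $\eps$ in Theorem~\ref{thm:mse}. The domination \eqref{eq:dom} is proved only above the median. Finally, the lower bound for non-additive mechanisms uses arbitrarily large datasets, and such mechanisms can do better when the dataset size is bounded.

\appendices
\section{Proofs of Lemma~\ref{lem:lc} and Theorem~\ref{thm:convexcost}}\label{app:lc}
\subsection{Proof of Lemma~\ref{lem:lc}}
We replace the supremum by an $L^p$ norm, solve the resulting Euler--Lagrange equation among log-concave functions, and let $p\to\infty$. For $p\ge2$, put
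\[
T_pG(y)=\Big(\int_SG(x)^p\kappa(y-x)^p\,dx\Big)^{1/p}\le|S|^{1/p}(G\star\kappa)(y).
\]
Let $L$ be a Lipschitz constant of $V$, and fix $x_0\in S$. Let $\mathcal C$ be the set of convex $L$-Lipschitz functions $v$ on $S$ with $v(x_0)=0$. It is a compact convex subset of $C(S)$. For $v\in\mathcal C$, define
\[
F_v=(we^{-pv})^{1/(p-1)},\qquad
\tilde v(x)=\frac1p\log\int_{\bR^n}\kappa(y-x)^p\,T_pF_v(y)^{1-p}\,dy .
\]
Both $\kappa(y-x)$ and $T_pF_v(y)$ are comparable to $\kappa(y)$, uniformly in $x\in S$ and $y\in\bR^n$. So the integral is finite and positive. The function $\tilde v$ is $L$-Lipschitz because $V$ is.

By Pr\'ekopa's theorem, $T_pF_v$ is log-concave, so $(T_pF_v)^{1-p}$ is log-convex. After substituting $y=x+z$, H\"older's inequality shows that $\tilde v$ is convex. The definitions also give $\|\tilde v_1-\tilde v_2\|_\infty\le\|v_1-v_2\|_\infty$.

Thus $v\mapsto\tilde v-\tilde v(x_0)$ maps $\mathcal C$ continuously into itself. By Schauder's theorem it has a fixed point $v_p$. In the symmetric case, we restrict $\mathcal C$ to even functions. Writing $F_p=F_{v_p}$, we obtain a constant $c_p>0$ with
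\[
F_p(x)^{p-1}\int\kappa(y-x)^p\,T_pF_p(y)^{1-p}\,dy=c_pw(x),\qquad x\in S .
\]
Multiply by $G(x)$ and integrate. H\"older's inequality in $x$ gives $c_p\int wG\le\int T_pG$, with equality for $G=F_p$. Hence
\begin{equation}\label{eq:pratio}
\frac{\int wF_p}{\int T_pF_p}=\frac1{c_p}\ge|S|^{-1/p}\frac{\int wG}{\int G\star\kappa}.
\end{equation}

Along a sequence $p\to\infty$, the $v_p$ converge uniformly to some $v\in\mathcal C$. Put $F=e^{-v}$. The $F_p$ are uniformly bounded and converge to $F$ locally uniformly in the interior of $S$, where $w$ is continuous and positive. So $\int wF_p\to\int wF$.

Restricting the integral in $T_pF_p(y)$ to a small ball around an arbitrary interior point gives $\liminf_pT_pF_p(y)\ge(F\star\kappa)(y)$. By Fatou's lemma, $\int F\star\kappa\le\liminf_p\int T_pF_p$. Passing to the limit in \eqref{eq:pratio} proves the lemma.\qed

\subsection{Proof of Theorem~\ref{thm:convexcost}}
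Call the densities in the statement \emph{log-Lipschitz}. Let $\lambda$ be the infimum of their costs, and let $\kappa=e^{-\eps\|\cdot\|_K}$. If $f$ satisfies \eqref{eq:point}, then $f\le f\star\kappa\le e^\eps f$, and $f\star\kappa$ is log-Lipschitz after normalization. Hence $\lambda\le e^\eps\OPT(\Phi)$. If $\lambda=\infty$, there is nothing to prove.

For $\Lambda>\min\Phi$, apply Lemma~\ref{lem:lc} with $S=\{\Phi\le\Lambda\}$ and $w=\Lambda-\Phi$. The density $f_\Lambda\propto F\star\kappa$ is log-concave and log-Lipschitz. We have $F\star\kappa\ge F$ on $S$, while $(g|_S)\star\kappa\le g$ for every log-Lipschitz density $g$. The lemma therefore gives
\[
\int(\Lambda-\Phi)_+f_\Lambda\ge\int(\Lambda-\Phi)_+g ,
\]
and so $\int\min\{\Phi,\Lambda\}f_\Lambda\le\lambda$.

As $\Lambda\to\infty$, the $f_\Lambda$ are thus tight. They are also uniformly bounded and equicontinuous. A subsequence converges locally uniformly to a log-concave, log-Lipschitz probability density, whose cost is at most $\lambda$ by Fatou's lemma. Its super-level sets are convex, so Lemma~\ref{lem:mix} gives the required staircase.\qed

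\section{Proof of Corollary~\ref{cor:aligned}}\label{app:aligned}
Let $\lambda=\OPT(\Phi)$. We may assume $\lambda<\sup\varphi$, since otherwise every noise is optimal. Put $J(r)=\int_{rK}(\Phi-\lambda)$ for $r>0$, and $J(r)=0$ for $r\le0$. This function is nonincreasing up to $r_*=\sup\{r:\varphi(r)\le\lambda\}<\infty$ and nondecreasing afterwards.

Let $A_k$ be the steps of an optimal staircase, and define $r_k$ by $|r_kK|=|A_k|$. Brunn--Minkowski gives $r_{k+1}\ge r_k+1$. Extend the sequence to $k<0$ by nonpositive numbers with the same spacing property. Balls minimize $\int\Phi$ among sets of given volume, so
\[
\sum_{k\in\mathbb Z}b^kJ(r_k)\le\sum_{k\ge0}b^k\int_{A_k}(\Phi-\lambda)=0 .
\]
Choose $j$ with $r_j\le r_*<r_{j+1}$, and set $r_k'=\max\{r_j,r_*-1\}+k-j$. Each $r_k'$ lies between $r_k$ and $r_*$, so $\sum_kb^kJ(r_k')\le0$. The positive $r_k'$ are $\gamma,\gamma+1,\dots$ for some $\gamma\in(0,1]$. Hence $f_\gamma$ has cost at most $\lambda$.\qed

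\section{Proof of Theorem~\ref{thm:value}}\label{app:value}
Part (i) follows from Lemma~\ref{lem:upper} and Lemma~\ref{lem:lower}(a). Lemma~\ref{lem:upper} also gives $\cE\le W$. Using $I(t)\le h/t$ and taking $t=(h+\sqrt{h\Delta})/\eps$, we get
\[
\cE\le W\le t+\frac\Delta{\eps-h/t}=\frac{(\sqrt h+\sqrt\Delta)^2}\eps .
\]
Since $\Delta\le h$, this proves the upper bounds in (iii) and (iv).

Let $X$ be optimal, and use the notation from the proof of Theorem~\ref{thm:seed}. Markov's inequality gives $m\le2\cE$ and $\beta\le2\cE/\Delta$.

\emph{Case 1.} Here $\Delta/\eps\le j\Delta/\log2\le3m$. By \eqref{eq:case1}, $W\le8m+2\Delta/\eps\le14m\le28\cE$ and $\cE\ge h/(8\eps)$.

\emph{Case 2.} Lemma~\ref{lem:lower}(b) gives $b\le\beta$. Testing the profile with $2C_{2m}$ and using \eqref{eq:case2},
\[
r:=e^{I(4m)-\eps}\le b\,v(1/2)\le\tfrac b2(1+v(1))\le\tfrac32\beta\le\tfrac34 .
\]
Hence $W\le4m+\Delta r/(1-r)\le4m+6\Delta\beta\le20\cE$.

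Still in Case 2, we have $\eps\ge\log2$, so Lemma~\ref{lem:lower}(a) gives $I(m)\le2\eps$. If $\eps\le h/\Delta$, then \eqref{eq:Ih} yields
\[
\Delta/m\le e^{2\eps\Delta/h}-1\le(e^2-1)\eps\Delta/h .
\]
Thus $\cE\ge m/2\ge h/(13\eps)$. This completes (ii) and (iv).

For the lower bound in (iii), let $d=h/\Delta$ and $t=(1-\delta)h/\eps$, with $0<\delta<1$. By Lemma~\ref{lem:lower}(a) and \eqref{eq:Ih}, for integers $j\ge1$,
\[
\Pr(\|X\|_B\le t)\le e^{\chi(j)},\qquad\chi(j)=j\eps-d\log(1+j\Delta/t).
\]
At $j_*=\delta d/\eps$ we have $\chi'(j_*)=0$ and $\chi(j_*)=d(\delta+\log(1-\delta))\le-d\delta^2/2$. Also $\chi''\le\eps^2/d$ on $[j_*,\infty)$. Taking $j=\lceil j_*\rceil$ gives
\[
\Pr(\|X\|_B\le t)\le\exp\big(-\tfrac d2(\delta^2-\eps^2/d^2)\big).
\]
For $\delta=\eps/d+y$ with $y\ge0$, the right side is at most $e^{-dy^2/2}$. Integrating over $\delta$,
\[
\cE\ge\frac h\eps\Big(1-\frac\eps d-\sqrt{\frac\pi{2d}}\Big)=\frac h\eps-\Delta-\frac{\sqrt{\pi h\Delta/2}}\eps ,
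\]
which proves (iii).\qed

\section{Proof of Theorem~\ref{thm:mse}}\label{app:mse}
By Corollary~\ref{cor:aligned}, we may assume $n\ge2$. Let $\Phi=\|\cdot\|_2^2$, and let $\lambda$ be the least cost of a norm staircase. It is attained, because the cost is continuous in $\gamma$ and its limit at $0$ equals its value at $1$. Let $f$ be the density of any $\mu\in\cM$ of finite cost.

\subsection{Coordinates}
For $\ell_1$, split $\bR^n$ into orthants and put $s_j=|x_j|$. For $\ell_\infty$, split it into the cones on which the signs and the order of the $|x_i|$ are fixed. On such a cone, write the $i$th largest absolute coordinate as $s_i+\dots+s_n$.

In both cases, $s\in\bR_+^n$ is a linear, volume-preserving coordinate system on the cone, with $\|x\|_K=\|s\|_1$ and $\Phi=\sum_{j,k}Q_{jk}s_js_k$. Here $Q$ is the identity for $\ell_1$, and $Q_{jk}=\min\{j,k\}$ for $\ell_\infty$. The row sums $R_j=\sum_kQ_{jk}$ satisfy
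\begin{equation}\label{eq:rows}
R_j\le(1+|i-j|)R_i .
\end{equation}
We show that $\int(\Phi-\lambda)f\ge0$ on each cone.

Put $G(s)=e^{\eps\|s\|_1}f(s)$. Let $S$ have independent exponential coordinates of rate $\eps$. The goal is $\bE[(\Phi(S)-\lambda)G(S)]\ge0$.

Write $S=Z+\Theta$, with integer part $Z$ and fractional part $\Theta\in[0,1)^n$. All coordinates of $Z$ and $\Theta$ are independent. Each $Z_j$ is geometric with mean $\zeta=b/(1-b)$, and $\Theta$ has density proportional to $e^{-\eps\|\theta\|_1}$. For $\theta\in\bR^n_+$, define
\[
H(\theta)=\bE[G(Z+\theta)],\qquad\Psi(\theta)=\bE[\Phi(Z+\theta)],\qquad d_j(\theta)=H(\theta+e_j)-H(\theta).
\]
These are locally bounded, by \eqref{eq:point} and the integrability of $f$. For $v\in\bR^n_+$, \eqref{eq:point} also gives
\begin{equation}\label{eq:mono}
G(s+v)\ge e^{-\eps(\lceil\|v\|_1\rceil-\|v\|_1)}G(s),
\end{equation}
and $H$ inherits this inequality. In particular, the unit increments of $G$ are nonnegative. Since $Z+e_j$ has the law of $Z$ conditioned on $Z_j\ge1$,
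\begin{equation}\label{eq:shift}
0\le d_i(\theta+e_j)\le d_i(\theta)/b .
\end{equation}

\subsection{The Gain from the Integer Part}
For a polynomial $\psi$ and a nondecreasing sequence $\Gamma$, memorylessness gives
\[
\Cov(\psi(Z_1),\Gamma(Z_1))=\zeta\sum_{k\ge0}\Pr(Z_1=k)\big(\Gamma(k+1)-\Gamma(k)\big)\,\bE[\psi(Z_1+k+1)-\psi(Z_1)].
\]
Fix $\theta$ and apply this in one coordinate at a time to $\Gamma=G(Z+\theta)$. We get $\Cov(Z_j,\Gamma)\ge\zeta d_j$ and $\Cov(Z_j^2,\Gamma)\ge\zeta^2d_j$. For $k\ne j$,
\[
\Cov(Z_jZ_k,\Gamma)=\bE[Z_j(Z_k-\zeta)\Gamma]+\zeta\Cov(Z_j,\Gamma)\ge\zeta^2d_j .
\]
Hence $\Cov(\Phi(Z+\theta),\Gamma)\ge\zeta^2\sum_iR_id_i(\theta)$.

For $\eps\le1/25$ we have $\zeta^2\ge(1/\eps-1/2)^2\ge24/\eps$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\bE[(\Psi-\lambda)H]\ge-\frac{20}\eps\sum_iR_i\,\bE[d_i],
\end{equation}
where all functions are now evaluated at $\Theta$.

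\subsection{The Loss from the Fractional Part}
We have $\bE[\Theta_j]=1/\eps-\zeta\in[1/2-\eps/12,1/2]$, so $y_j=\theta_j-\bE[\Theta_j]$ satisfies $|y_j|\le0.51$. Expanding the quadratic form gives
\[
\Psi-\bE[\Psi]=\sum_{j,k}\sigma_{jk},\qquad\sigma_{jk}=Q_{jk}\big(2y_j/\eps+y_jy_k-\bE[y_jy_k]\big).
\]
The term $\sigma_{jk}$ depends only on $\theta_j$ and $\theta_k$, and it has mean zero when $\Theta_j$ alone is averaged. Also $|\sigma_{jk}|\le\tau Q_{jk}$, where $\tau=1.05/\eps$.

Put $a=1-b\le0.04$ and $\eta_i=1-be^{\eps\theta_i}\in[0,a]$. For each pair $(j,k)$, list the indices outside $\{j,k\}$ as $i_1,\dots,i_N$, in order of distance from $j$. Then $N\ge n-2$ and $r-1\ge|i_r-j|-2$. Telescoping gives
\[
\sigma_{jk}=\sum_{r=1}^NV_{jkr}+\sigma_{jk}\eta_{i_1}\cdots\eta_{i_N},\qquad
V_{jkr}=\sigma_{jk}\eta_{i_1}\cdots\eta_{i_{r-1}}(1-\eta_{i_r}).
\]

\emph{The terms $V_{jkr}$.} Write $V=V_{jkr}$ and $i=i_r$. The function $Ve^{-\eps\|\theta\|_1}$ does not depend on $\theta_i$, and its integral in $\theta_j$ vanishes. So it has integral zero on every circle $\{\theta+t(e_j-e_i)\bmod1:0\le t<1\}$. Since $\|\theta\|_1\bmod1$ is constant on these circles,
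\begin{equation}\label{eq:orth}
\bE[V\,\pi(\|\Theta\|_1)]=0\qquad\text{for every bounded $1$-periodic Borel function }\pi .
\end{equation}

If $\theta,\theta'$ lie on one circle, then $\theta+e_j+e_i-\theta'$ is nonnegative and has integer sum. By \eqref{eq:mono} and \eqref{eq:shift},
\[
H(\theta')\le H(\theta+e_j+e_i)\le H(\theta)+(d_j(\theta)+d_i(\theta))/b .
\]
Subtracting from $H$ its supremum on each circle gives
\[
\bE[VH]\ge-b^{-1}\tau Q_{jk}\,a^{r-1}\,\bE[d_j+d_i].
\]
Now sum over $j,k,r$. By \eqref{eq:rows}, the total coefficient of $-\bE[d_i]$ is at most
\begin{equation}\label{eq:load1}
\tau R_i\Big(b^{-2}+2b^{-1}\sum_{\ell\ge1}(1+\ell)a^{(\ell-2)_+}\Big)\le\tau R_i\,(b^{-2}+10.4\,b^{-1}).
\end{equation}

\emph{The remainder.} Let $U=\Psi-\lambda-\sum_{j,k,r}V_{jkr}$. It differs from the constant $\bE[\Psi]-\lambda$ by at most $u_0=\tau a^{n-2}\sum_jR_j$.

For the best norm staircase, the corresponding $G$ and $H$ equal a positive periodic function $\pi(\|\cdot\|_1)$, and $\bE[(\Psi-\lambda)\pi]=0$. By \eqref{eq:orth}, $\bE[U\pi]=0$. Hence $|\bE[\Psi]-\lambda|\le u_0$, and so $|U|\le2u_0$.

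Return to the given $f$, and define for $r\in\bR$
\[
H_*(r)=e^{\eps r}\sup_{\theta'\in[0,1)^n}H(\theta')\,e^{-\eps\|\theta'\|_1}\,b^{\lceil r-\|\theta'\|_1\rceil}.
\]
This function is $1$-periodic, and $e^{-\eps r}H_*(r)$ is nonincreasing. By \eqref{eq:layer}, the function $e^{-\eps\|x\|_K}H_*(\|x\|_K)$ is a nonnegative mixture of norm staircases. The definition of $\lambda$ and \eqref{eq:orth} then give
\[
\bE[U\,H_*(\|\Theta\|_1)]=\bE[(\Psi-\lambda)\,H_*(\|\Theta\|_1)]\ge0 .
\]

Let $\mathbf e=(1,\dots,1)$. Apply \eqref{eq:mono} with $v=\theta+\mathbf e-\theta'$, and then \eqref{eq:shift}, to get
\[
0\le H_*(\|\theta\|_1)-H(\theta)\le H(\theta+\mathbf e)-H(\theta)\le b^{1-n}\sum_id_i(\theta).
\]
Therefore $\bE[UH]\ge-2u_0b^{1-n}\sum_i\bE[d_i]$. By \eqref{eq:rows}, for every $i$,
\begin{equation}\label{eq:load2}
2u_0b^{1-n}\le\tau R_i\,n(n+1)(a/b)^{n-2}b^{-1}\le6\tau R_i\,b^{-1}.
\end{equation}
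Since $b^{-1}\le1.041$, the bounds \eqref{eq:load1} and \eqref{eq:load2} add up to less than $20R_i/\eps$. This proves \eqref{eq:goal}.\qed

\section{Proof of Proposition~\ref{prop:negative}}\label{app:negative}
\subsection{Norm Staircases at Low Privacy}
Let $c$ be the mean of $\|x\|_2^2$ over $K$, and let $\varrho=\sup_K\|x\|_2$. Polar coordinates give $c(1+2/n)<\varrho^2$, because $K$ is not a Euclidean ball. The cost of $f_\gamma$ is
\[
\lambda(\gamma)=c\,\frac{\sum_kb^k(k+\gamma)^{n+2}}{\sum_kb^k(k+\gamma)^n}\ge c\gamma^2 .
\]
Let $b\to0$. The choice $\gamma=b^{1/(n+2)}$ has cost $O(b^{2/(n+2)})$. So a minimizing $\gamma$ tends to zero, and its cost is asymptotic to $c(\gamma^{n+2}+b)/(\gamma^n+b)$. This forces $b=o(\gamma^n)$, and then $\lambda(\gamma)\sim c(\gamma^2+b\gamma^{-n})$. Hence $\gamma^{n+2}\sim nb/2$ and $\lambda(\gamma)\sim c(1+2/n)\gamma^2$.

For large $\eps$, the set $\{x\in\gamma K:\|x\|_2^2>\lambda(\gamma)\}$ therefore has positive measure. Deleting it from the first step leaves a staircase of smaller cost.

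\subsection{Convex Seeds}
Let $V>0$ be the optimal second moment in dimension one, attained by the steps $(-k-\gamma,k+\gamma)$. Every noise in $\cM$ has $\bE[X_2^2]\ge V$. The steps $(-k-L^{1/4},k+L^{1/4})\times(-k-\gamma,k+\gamma)$ then show that $\lambda_L=\OPT(\Phi)$ tends to $V$ as $L\to\infty$.

Suppose the staircase with convex seed $A$ is optimal. We may take $A$ closed. Steiner symmetrization about a coordinate axis preserves areas and the inclusions $A_k+K\subseteq A_{k+1}$. It strictly lowers the cost unless the steps are already symmetric. So $A$ is symmetric about both axes and has a rightmost point $(a,0)$.

The first marginal of the uniform law on each step is even and concave on an interval containing $(-a,a)$. Its second moment is therefore at least $a^2/6$. Hence $a^2\le6L(\lambda_L-V)=o(L)$.

For $0<\delta<1$, let $p=(a+1+\delta,0)$, and replace $A_k$ by $A_k\cup(p+(k-1)K)$ for each $k\ge2$. The result is again a staircase. The added set $N_k$ lies outside $(a,0)+kK$. Each of its points $p+w$ thus satisfies $\|w\|_2<k-1$ and $\|w+(1+\delta)e_1\|_2\ge k$. These imply $w_1>k-1-k\delta$ and $w_2^2\le2k^2\delta$. Consequently
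\[
|N_k|\le3k^2\delta^{3/2},\qquad\Phi\le(a+k+1)^2/L+2k^2\delta\quad\text{on }N_k .
\]
On the other hand, $N_2$ contains a cap of depth $\delta$ of a unit disc, so $|N_2|\ge\delta^{3/2}$.

The added mass $\sum_kb^k\one_{N_k}$ therefore has mean cost $O((a^2+1)/L+\delta)$, with a constant depending only on $\eps$. For large $L$ and small $\delta$, this is less than $V\le\lambda_L$. The new staircase then costs less than $\lambda_L$, a contradiction.\qed

\end{document}
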